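\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\V{{\mathbb V}}
\newcommand\GG{\Gamma}
\newcommand\cK{{\cal K}}
\newcommand\cH{{\cal H}}
\newcommand\cL{{\cal L}}
\newcommand\cD{{\cal D}}
\newcommand\cX{{\cal X}}
\newcommand\cY{{\cal Y}}
\newcommand\cM{{\cal M}}
\newcommand\ra{\rightarrow}
\newcommand\ssm{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Kontsevich's representations of Teichm\"uller groups\\ are not faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\GG_{g,n}$ be the Teichm\"uller group of a closed surface $S$ of genus $g$ with $n$ marked points.
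Kontsevich conjectured that a faithful linear representation is obtained from the cohomology of the
configuration space of $4g-4$ points of $S$, with coefficients in the first cohomology of the double cover
branched at these points. We show that this fails for $g\geq 5$ and, when there is a marked point, for
$g\geq 4$. The kernel contains pseudo-Anosov elements of the Johnson subgroup.

More generally, replace double covers by covers with any finite abelian group $A$, and the coefficients by
their $m$-th tensor power. If $g>|A|(m+1)$, a single non-abelian free subgroup of the Johnson subgroup acts
unipotently, whatever the number of branch points. In particular, none of these representations is faithful.
\end{abstract}

\section{Introduction}
Let $S$ be a closed oriented surface of genus $g\geq 2$ with marked points $P_1,\ldots,P_n$, and let
$\GG_{g,n}$ be its Teichm\"uller (or mapping class) group, which is the fundamental group of the moduli stack
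$\cM_{g,n}$. The Dehn twists about separating circles generate the Johnson subgroup $\cK_{g,n}$. The quotient
$\GG_{g,n}/\cK_{g,n}$ is the fundamental group of the stack of stable curves of compact type, and Boggi
\cite{Boggi}, extending work of Johnson, Morita, Hain and Looijenga, proved that it is linear.

Whether $\GG_{g,n}$ itself is linear is one of the basic problems of the subject. Braid groups are linear, by
Bigelow \cite{Bigelow} and Krammer \cite{Krammer}, and so is $\GG_2$ (see \cite{BB}). For $g\geq 3$, the problem
is open. Kontsevich proposed the following solution (his text is reproduced in \S1 of \cite{Margalit}). The
stretch factor of a pseudo-Anosov map is an eigenvalue of its action on the double cover which orients the
invariant foliations. Generically, this cover has $4g-4$ branch points. Let these points vary, and take the
cohomology of their configuration space with coefficients in the first cohomology of the cover. Kontsevich
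conjectured that this representation is faithful, expecting a power of the stretch factor to survive as an
eigenvalue. Question~1.3 of \cite{Margalit} asks whether the idea can be made to work. It is reported there
that unpublished computations of Dunfield suggest a negative answer for braid groups.

The proposal needs one adjustment. A double cover has an automorphism which acts by $-1$ on the Prym part of
its cohomology, so this part contributes nothing over the moduli stack of covers. One can either rigidify the
cover over a marked point, or take the tensor square of the coefficients. We treat both versions, as well as
higher tensor powers and arbitrary abelian covers.

In Section~\ref{hurwitz}, we attach a representation $V_{k,m}$ of $\GG_{g,n}$ to a finite abelian group $A$, a
number $k$ of branch points and a tensor power $m$. Our main result (Theorem~\ref{main}) says that, for
$g>|A|(m+1)$, there is a non-abelian free subgroup of $\cK_{g,n}$ which acts unipotently on $V_{k,m}$ for all
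$k$ at once. For double covers and $m\leq 2$, the same holds for $g\geq 5$, and for $g=4$ if $n\geq 1$. The
kernel of each $V_{k,m}$ then contains pseudo-Anosov elements (Corollary~\ref{kernel}). So Kontsevich's
conjecture is false in both versions. Moreover, it cannot be repaired for all genera by adding branch points,
by passing to another fixed abelian group, or by applying a fixed Schur functor to the coefficients.

The linearity problem itself is not settled here. Remark~\ref{limits} says where the method stops.

The free subgroup comes from the curves of compact type which consist of a rational curve with many elliptic
tails. Braiding the tails reduces the problem to local systems of rank one on configuration spaces of the
plane (Section~\ref{tails}). There, the branch points can be eliminated one by one. What is left involves at
most $m$ moving points, and these are too few to detect all the tails (Section~\ref{plane}).

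Let us mention the closest earlier work. Elements in the kernels of other homological representations were
found by Suzuki \cite{Suzuki} and Church and Pixton \cite{CP}, for the Magnus representation of the Torelli
group, and by Detcherry and Martel \cite{DM}. The action on the untwisted cohomology of configuration spaces is
studied by Moriyama \cite{Moriyama} and by Dupont and Hain \cite{DH}. We use repeatedly the observation, due to
Long \cite{Long}, that non-central normal subgroups of a mapping class group intersect non-trivially. Lower
bounds for the dimension of a faithful representation such as the quadratic one in \cite{Brevidelli} do not
apply to Kontsevich's representation, whose dimension grows at least exponentially with $g$.

\section{Hurwitz spaces and Kontsevich's representations}\label{hurwitz}
In this section, we fix notations, state the main theorem and make a first reduction. Cohomology has complex
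coefficients and local systems have finite rank. For a space $Z$ and a finite set $I$, let $F_I(Z)$ be the space
of injective maps $I\ra Z$. We write $F_k(Z)$ if $I=\{1,\ldots,k\}$.

For a fibre bundle $\pi:Z\ra B$ and a local system $\cL$ on $Z$, put
$$H_c(Z/B,\cL):=\bigoplus_i R^i\pi_!\cL.$$
In all the cases below, this is a local system on $B$. We say that a representation is {\it obtained from} some
other representations if it has a finite filtration whose graded pieces are subquotients of them. Such
filtrations will come from two sources: the Leray spectral sequence, and the long exact sequence in compactly
supported cohomology of a closed subspace and its complement. A group {\it acts unipotently} if each of its
elements does. If it acts unipotently on some representations, then it does so on everything obtained from
them.

Fix a non-trivial finite abelian group $A$, written additively, and put $P:=\{P_1,\ldots,P_n\}$. An {\it
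$A$-cover} of $S$, branched in a finite set $x$, is a principal $A$-covering of $S\ssm x$, completed to a
branched covering $C\ra S$. The surface $C$ may be disconnected, and the local monodromy $a_u\in A$ at a point
$u\in x$ may be zero. A {\it lift} of a point of $S$ is a point of $C$ lying over it. The automorphism group of an
$A$-cover is $A$, and it permutes transitively the lifts of any point.

Let $\cH_k$ be the finite covering of $F_k(S\ssm P)$ whose fibre over $x$ is the set of isomorphism classes of
$A$-covers branched in $x$, with a lift of each $P_i$. The automorphism group $A^\circ$ of such an object is
trivial for $n\geq 1$ and is $A$ for $n=0$. For $m\geq 0$, the spaces $(H^1(C)^{\otimes m})^{A^\circ}$ form a local
system $\V_m$ on $\cH_k$. We define:
$$V_{k,m}:=H^\ast(\cH_k,\V_m).$$
This is the cohomology of the moduli stack of covers with coefficients in $H^1(C)^{\otimes m}$. The
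homeomorphisms of $S$ which preserve the orientation and fix $P$ pointwise act on all these objects, so
$V_{k,m}$ is a finite dimensional representation of $\GG_{g,n}$.

Kontsevich's construction corresponds to $A=\Z/2$, $k=4g-4$ and $m=1$, and to the open and closed part of
$\cH_k$ where all the $a_u$ are non-zero. The two adjustments mentioned in the introduction are $(n,m)=(1,1)$
and $(n,m)=(0,2)$. If we use unordered configurations, a single cohomological degree, the Prym part of
$H^1(C)$ or a Schur functor of degree $m$, we get a direct summand of $V_{k,m}$.

\begin{theorem}\label{main}Let $m\geq 1$ and $n\geq 0$. Assume one of the following:
\begin{enumerate}
\item[(i)] $g>|A|(m+1)$;
\item[(ii)] $A=\Z/2$, $m\leq 2$, $g\geq 4$ and $g+n\geq 5$.
\end{enumerate}
Then $\cK_{g,n}$ contains a non-abelian free subgroup which acts unipotently on $V_{k,j}$ for all $k\geq 0$ and
all $j\leq m$.
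\end{theorem}

\begin{corollary}\label{kernel}Under the same hypotheses, for every $k\geq 0$, there is a pseudo-Anosov element
of $\cK_{g,n}$ which acts trivially on $V_{k,m}$.
\end{corollary}
\begin{proof}By Kolchin's theorem, the image of the free subgroup in $\mathrm{GL}(V_{k,m})$ is nilpotent. So the
elements of $\cK_{g,n}$ which act trivially form an infinite normal subgroup of $\GG_{g,n}$. Every such subgroup
contains a pseudo-Anosov element (see Chapter~7 of \cite{Ivanov}).
\end{proof}

It is convenient to get rid of the twisted coefficients. Let $\cX_{k,j}$ be the finite covering of
$F_{k+j}(S\ssm P)$ which parametrizes the isomorphism classes of $A$-covers branched in the $k+j$ points, with a
lift of each $P_i$ and of each of the last $j$ points. We call these $j$ points {\it special}.

\begin{lemma}\label{untwist}A subgroup of $\GG_{g,n}$ which acts unipotently on $H_c^\ast(\cX_{k,j})$, for all
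$k\geq 0$ and $j\leq m$, acts unipotently on $V_{k,j}$, for all $k\geq 0$ and $j\leq m$.
\end{lemma}
\begin{proof}Let $f:\cY\ra\cH_k$ be the bundle with fibre $C^j/A^\circ$, and let $y_1,\ldots,y_j:\cY\ra S$ be the
natural maps. Let $\eta\in H^2(\cY)$ be the sum of the pull-backs of the orientation class of $S$ under the
$y_i$. This orientation class has positive degree on every component of $C$. Hence $\eta^i$ induces an
isomorphism $R^{j-i}f_\ast\C\ra R^{j+i}f_\ast\C$ for all $i\geq 0$. By Deligne's criterion (Th\'eor\`eme~1.5 in
\cite{Deligne}), this implies that $Rf_\ast\C$ is the direct sum of its shifted cohomology sheaves. As $f$ is
proper, the Leray spectral sequence for $H_c^\ast(\cY)$ degenerates. By the K\"unneth formula, $\V_j$ is an
equivariant direct summand of $R^jf_\ast\C$. So $H_c^\ast(\cH_k,\V_j)$ is obtained from $H_c^\ast(\cY)$. Since
$\V_j$ is self-dual, $V_{k,j}$ is the dual of $H_c^\ast(\cH_k,\V_j)$.

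Now stratify $\cY$ according to the coincidences of the $y_i$ with each other, with the $k$ branch points and
with the marked points. On a stratum, the local monodromies are locally constant, and so is the difference of
two lifts of the same point. Fixing these data as well, we get finitely many invariant strata. Each of them is
an open and closed subspace of some $\cX_{k',j'}$ with $j'\leq j$, the special points being the distinct $y_i$ not
in $P$. Therefore $H_c^\ast(\cY)$ is obtained from the $H_c^\ast(\cX_{k',j'})$.
\end{proof}

\section{Local systems on configuration spaces of the plane}\label{plane}
Write $F_I:=F_I(\C)$, with coordinates $z_u$, and let $B_I:=\pi_1(F_I)$ be the pure braid group. A local system of
rank one on $F_I$ is determined by its monodromies around the diagonals $z_u=z_v$, and these can be prescribed
freely.

For $|I|\geq 3$, we say that a subgroup of $B_I$ is {\it large} if it is normal and not central.

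\begin{lemma}\label{large}A large subgroup contains a non-abelian free group. The intersection of finitely many
large subgroups is large.
\end{lemma}
\begin{proof}Let $\Phi$ be the kernel of the homomorphism which forgets one strand. It is a non-abelian free
group. Its centralizer is the centre of $B_I$, because the quotient of $B_I$ by its centre is $\GG_{0,|I|+1}$,
which acts faithfully on $\Phi$. If $M$ is large, then $M\cap\Phi\supseteq[M,\Phi]\neq 1$. It remains to recall that
a non-trivial normal subgroup of a non-abelian free group is non-abelian and free, and that two such subgroups
intersect non-trivially.
\end{proof}

A {\it datum} on a finite set $I$ consists of:
\begin{itemize}
\item a subset $Q\subseteq I$ and a character $\psi_v:A\ra\C^\ast$ for every $v\in Q$;
\item an element $a_u\in A$ for every $u\in I\ssm Q$;
\item an arbitrary local system $U$ on $F_Q$.
\end{itemize}
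Let $L$ be the local system of rank one on $F_I$ with monodromy $\psi_v(a_u)$ around $z_u=z_v$, for $u\notin Q$
and $v\in Q$, and with trivial monodromy around the other diagonals. Pull-backs under forgetful maps are
omitted from the notation. For $H\subseteq I$, the datum defines a representation of $B_H$:
$$W:=H_c(F_I/F_H,L\otimes U).$$
We put $E:=Q\cap H$ and $Y:=Q\ssm H$, and we call the datum {\it reduced} if $I=H\sqcup Y$.

For $a\in A$, let $L_a$ be the local system of rank one on $F_{Q\sqcup\{x\}}$ with monodromy $\psi_v(a)$ around
$z_x=z_v$ and trivial monodromy around the other diagonals. Put $U_a:=H_c(F_{Q\sqcup\{x\}}/F_Q,L_a)$.

\begin{lemma}\label{eliminate}The representation $W$ is obtained from the representations defined by reduced data
with the same $H$, $Q$ and $\psi_v$. In these data, $U$ is replaced by tensor products of $U$ with local systems of
the form $U_a$.
\end{lemma}
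\begin{proof}Let $x\in I\ssm(H\cup Q)$ and $I':=I\ssm\{x\}$. The space $F_I$ is open in the fibre product
$$Z:=F_{I'}\times_{F_Q}F_{Q\sqcup\{x\}}.$$
Let $L'$ be the local system of rank one on $F_{I'}$ defined by the restricted datum. Then $L\otimes U$ is the
restriction to $F_I$ of the local system $L'\otimes L_{a_x}\otimes U$ on $Z$.

The direct image of the latter on $F_{I'}$ is $L'\otimes U_{a_x}\otimes U$, which is defined by a datum on $I'$. The
complement $Z\ssm F_I$ is the disjoint union of the loci $z_x=z_u$, for $u\in I'\ssm Q$. Each of them is a copy of
$F_{I'}$. On it, the local system is defined by the restricted datum, with $a_u$ replaced by $a_u+a_x$. So $W$ is
obtained from representations defined by data on $I'$, and we conclude by induction on $|I|$.
\end{proof}

The next proposition is the key step. The subgroup which it provides does not depend on $U$. This is what
makes Theorem~\ref{main} uniform in the number of branch points.

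\begin{proposition}\label{key}Let $H$ be a finite set and $r\geq 0$ an integer such that
\begin{equation}\label{one}|H|+r\geq|A|(r+1)+2.\end{equation}
There is a large subgroup $M(H,r)$ of $B_H$ which acts trivially on the representation defined by any reduced
datum with $|Y|=r$ and
\begin{equation}\label{two}|H\ssm E|\geq|A|(r+1).\end{equation}
\end{proposition}
\begin{proof}We use induction on $r$. The argument below covers also the initial case $r=0$. There are finitely
many possibilities for $E$, the $\psi_v$ and the $a_u$. By Lemma~\ref{large}, we may fix them and look for a large
subgroup which works for all $U$.

{\it The subgroup $B_{H'}$.} Any sequence of $|A|$ elements of $A$ has a non-empty subsequence with sum zero, as
one sees by comparing partial sums. So there is a non-empty set $G\subseteq H\ssm E$ with
$$|G|\leq|A|\qquad\mbox{and}\qquad\sum_{u\in G}a_u=0.$$
Put $H_0:=H\ssm G$, $H':=H_0\sqcup\{\ast\}$ and $E':=E\sqcup\{\ast\}$. By (\ref{one}), we have $|H_0|\geq 2$. Moreover, for
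$0\leq r'<r$, we have:
$$|H'\ssm E'|\geq|A|r\geq|A|(r'+1),\qquad |H'|+r'-|A|(r'+1)\geq|H|+r-|A|(r+1)\geq 2.$$
Thus $H'$, $E'$ and $r'$ satisfy (\ref{one}) and (\ref{two}).

Place the points indexed by $G$ at fixed positions in the interior of the closed unit disc $D$, one of them at
$0$. This embeds $T:=F_{H_0}(\C\ssm D)$ in $F_H$. A radial homeomorphism $\C\ssm D\cong\C\ssm\{0\}$ identifies $T$
with the locus $z_\ast=0$ of $F_{H'}$, so that $F_{H'}\cong\C\times T$ and $\pi_1(T)=B_{H'}$. The resulting
homomorphism $B_{H'}\ra B_H$ is injective: a retraction is given by forgetting all points of $G$ but the one at $0$.
The inclusion $T\subset F_{H_0}$ induces the homomorphism $B_{H'}\ra B_{H_0}$ which forgets the strand $\ast$. Its
kernel $\Phi$ is free of rank $|H_0|\geq 2$, hence large. By the inductive hypothesis and Lemma~\ref{large},
$$M':=\Phi\cap\bigcap_{0\leq r'<r}M(H',r')$$
is a large subgroup of $B_{H'}$.

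{\it Two stratified bundles.} Write $L=L_G\otimes L_0$, where $L_G$ carries the monodromies around the diagonals
which involve a point of $G$, and $L_0$ comes from $F_{H_0\sqcup Y}$. Let $Z\ra T$ be the restriction of
$F_{H\sqcup Y}\ra F_H$, with the local system $L\otimes U$. Let $Z^0\ra T$ be the restriction of $F_{H_0\sqcup Y}\ra
F_{H_0}$, with the local system $L_0\otimes U$. The restriction of $W$ to $B_{H'}$ is $H_c(Z/T,L\otimes U)$. On the
other hand, $H_c(Z^0/T,L_0\otimes U)$ extends to $F_{H_0}$, so that $\Phi$ acts trivially on it.

For $J\subseteq Y$, let $Z_J\subset Z$ and $Z^0_J\subset Z^0$ be the strata on which the points of $Y$ lying in $D$ are
exactly those of $J$. Identifying $G$ with its image in $D$, we have:
$$Z_J=F_{H_0\sqcup(Y\ssm J)}(\C\ssm D)\times F_J(D\ssm G),\qquad
Z^0_J=F_{H_0\sqcup(Y\ssm J)}(\C\ssm D)\times F_J(D).$$
The open strata $Z_\emptyset$ and $Z^0_\emptyset$ coincide. Along a loop in this space, a point $v\in Q$ has the same
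winding number around all points of $G$. As $\psi_v(\sum_{u\in G}a_u)=1$, the local system $L_G$ is trivial there.
So the two local systems agree on the open stratum.

{\it The other strata.} Let $J\neq\emptyset$ and put $Y':=Y\ssm J$. As before, we identify the first factor of $Z_J$ with
the locus $z_\ast=0$ of $F_{H'\sqcup Y'}$. The points of $H_0\ssm E$ lie outside $D$, so that $L_0$ is trivial along the
second factor. It is the pull-back from the first factor of the local system $L'$ of rank one defined by the
subset $Q':=E'\sqcup Y'$, by the given $a_u$ and $\psi_v$, and by the new character $\psi_\ast:=\prod_{v\in J}\psi_v$.

The local system $L_G\otimes U$ does not involve the points of $H_0\ssm E$. That is, it comes from
$F_{E\sqcup Y'}(\C\ssm D)\times F_J(D\ssm G)$. Its direct image with compact supports along the second factor is
therefore a local system $U'$ on $F_{Q'}$. By the Leray spectral sequence, $H_c(Z_J/T,L\otimes U)$ is obtained from
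$$H_c(F_{H'\sqcup Y'}/F_{H'},L'\otimes U').$$
This representation is defined by a reduced datum with $|Y'|<r$, and so $M'$ acts trivially on it. The same
argument, with $U$ in place of $L_G\otimes U$, applies to $Z^0_J$.

{\it Conclusion.} The cohomology of $Z$ is obtained from that of its strata. The cohomology of
$Z_\emptyset=Z^0_\emptyset$ is obtained from that of $Z^0$ and of the strata $Z^0_J$ with $J\neq\emptyset$. Hence $W$ has a
$B_{H'}$-invariant filtration on whose graded pieces $M'$ acts trivially. There are $2^r$ strata in each bundle,
and the spectral sequences have at most $2r+1$ non-zero rows. So the length of the filtration is bounded by a
number $\ell$ which depends only on $r$. The $\ell$-th term of the lower central series of $M'$ then acts trivially
on $W$, for every $U$. By Lemma~\ref{large}, this term contains a non-abelian free group. Its normal closure in
$B_H$ is the required subgroup.
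\end{proof}

\begin{corollary}\label{planar}Let $m\geq 0$, and let $H$ be a finite set such that
\begin{equation}\label{three}|H|\geq|A|(m+1)\qquad\mbox{and}\qquad|H|+m\geq|A|(m+1)+2.\end{equation}
There is a large subgroup of $B_H$ which acts unipotently on $W$, for every finite set $I\supseteq H$ and every datum
on $I$ with $|Q|\leq m$.
\end{corollary}
\begin{proof}If $|E|+r\leq m$, then (\ref{three}) implies (\ref{one}) and (\ref{two}). By Lemma~\ref{eliminate}, the
intersection of the $M(H,r)$, for $0\leq r\leq m$, has the stated property.
\end{proof}

For double covers and $m\leq 2$, four strands are enough:

\begin{proposition}\label{four}Let $A=\Z/2$ and $|H|=4$. Consider the data on finite sets $I\supseteq H$ for which
$|Q|\leq 2$, all the $\psi_v$ are non-trivial, and $U$ has rank one and monodromy $\pm1$, the sign being $+$ if
$E=\emptyset$. There is a large subgroup of $B_H$ which acts unipotently on $W$ for all these data.
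\end{proposition}
\begin{proof}The local systems $U_a$ are trivial. For $|Q|\leq 1$, the space $F_Q$ is contractible. For $Q=\{v,w\}$,
the group $B_Q$ is generated by a full rotation of the plane. This acts on $U_a$ as the monodromy of $L_a$ along a
full rotation of the three points, which is $\psi_v(a)\psi_w(a)=1$. By Lemma~\ref{eliminate}, we may then assume
that the datum is reduced.

For $b\subseteq H$, consider the family over $F_H$ of the affine curves
$$w^2=\prod_{h\in b}(y-z_h),\qquad y\neq z_h\mbox{ for all }h\in H,$$
and let $W_b$ be the part of their compactly supported cohomology on which $w\mapsto-w$ acts by $-1$. If $Y$ is
empty, $W$ is a character of order at most two. If $|Y|=1$, it is the tensor product of such a character with some
$W_b$. If $|Y|=2$, the monodromy around the diagonal of the two points of $Y$ is trivial. Filling in this diagonal, we
see that $W$ is obtained from $W_b\otimes W_b$ and $W_\emptyset$, for some $b$.

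Since $|b|\leq 4$, the smooth completions of the above curves have genus at most one. So $W_b$ is obtained from
representations with finite image and at most one homomorphism $B_H\ra\mathrm{SL}_2(\Z)$. The kernel of such a
homomorphism is large, because $B_H$ contains $\Z^3$ and has cyclic centre, while $\mathrm{SL}_2(\Z)$ does not contain
$\Z^2$. Normal subgroups of finite index are large too. Finitely many kernels occur, and we take their
intersection.
\end{proof}

\section{Braiding the elliptic tails}\label{tails}
Fix an integer $N$ with $3\leq N\leq g$ and $g-N+n\geq 1$, and put $H:=\{1,\ldots,N\}$. Let $R_1,\ldots,R_N$ be tori with
one boundary circle. Let $R_0$ be a surface of genus $g-N$ with one boundary circle, which carries the $n$ marked
points. Put $R:=R_0\sqcup\ldots\sqcup R_N$.

Let $\cD$ be the space of $N$-tuples of disjoint closed round discs in the open unit disc. Taking centres gives a
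homotopy equivalence $\cD\ra F_H$. For $d\in\cD$, let $\Sigma_d$ be the complement of the $N$ discs in the open unit
disc. Glue $R_0$ to the outer boundary circle of $\Sigma_d$ and $R_h$ to the $h$-th inner one, using the standard
parametrizations of round circles. We get a bundle of closed surfaces $S_d=\Sigma_d\cup R$ over $\cD$, and hence a
homomorphism:
$$\beta:B_H\ra\GG_{g,n}.$$
Pinching the $N+1$ circles gives a curve of compact type, made of a rational curve with $N$ elliptic tails and
one further piece.

The homomorphism $\beta$ factors through an embedding of $B_H$ in the mapping class group of the compact planar
surface $\overline{\Sigma}_d$. That group is generated by twists about circles which separate $S_d$, so the image of
$\beta$ lies in $\cK_{g,n}$. None of the $R_h$ is an annulus or an unmarked disc, and only $R_0$ can be a once-marked
disc. By Theorem~3.18 in \cite{FM}, the kernel of the map from that group to $\GG_{g,n}$ is then contained in the
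group generated by the twist about $\partial R_0$. In particular, the kernel of $\beta$ is central.

\begin{proposition}\label{restriction}As a representation of $B_H$, the space $H_c^\ast(\cX_{k,j})$ is obtained from
representations $W$ defined by data with $|Q|\leq j$. If $A=\Z/2$ and $j\leq 2$, these data are of the kind
considered in Proposition~\ref{four}.
\end{proposition}
\begin{proof}The spaces $\cX_{k,j}$ attached to the surfaces $S_d$ form a bundle over $\cD$. We stratify it according
to the set $O$ of those among the $k+j$ points which lie in the open surface $\Sigma_d$. It is enough to consider one
stratum $Z\ra\cD$. Let $O^c$ be the set of the remaining points, which lie in $R$, and put $I:=H\sqcup O$. Let
$F\ra\cD$ be the bundle with fibre $F_O(\Sigma_d)$. Then $Z$ is a finite covering of $F_{O^c}(R)\times F$.

Let $R^+$ be the surface $R$ with open collars attached to its boundary. Let $T\ra F_{O^c}(R)$ be the finite covering
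which parametrizes the isomorphism classes of $A$-covers of $R^+$ branched in the points of $O^c$, with lifts of the
marked points and of the special points of $O^c$. Restriction to a thin neighbourhood of $R$ defines a map of finite
coverings $Z\ra T\times F$. We apply the Leray spectral sequence to
$$Z\ra T\times\cD\ra\cD.$$
The direct image on $T\times\cD$ is a local system. Since $T\times\cD$ is a product, every composition factor of
$H_c(Z/\cD,\C)$ is a composition factor of $H_c(Z_t/\cD,\C)$ for some $t\in T$, where $Z_t$ is the fibre of $Z\ra T$. So we
fix $t$. We fix also the local monodromies $a_u$, for $u\in O$, and denote again by $Z_t$ the corresponding open and
closed subspace, which we may assume non-empty. For $h\in H$, let $a_h$ be the monodromy around the $h$-th inner
circle. It is determined by $t$.

An $A$-cover of the planar surface $\Sigma_d$ is determined, up to isomorphism, by the $a_u$, for $u\in I$. To get a
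point of $Z_t$, we have to glue this cover to the given cover of $R^+$ along the $N+1$ collars, and to choose a lift of
each special point of $O$. For $0\leq h\leq N$, let $A_h\leq A$ be the stabilizer of the chosen lifts over $R_h$. Note that
$A_h=A$ if $R_h$ contains no special or marked point. Changing the gluings and the lifts makes $Z_t\ra F$ a principal
covering, with abelian group
$$\Lambda:=\Bigl(\,\prod_{h=0}^N A/A_h\ \times\prod_{u\in O\ \mathrm{special}}A/\langle a_u\rangle\Bigr)\Big/A,$$
where $A$ is mapped diagonally. So the direct image of $\C$ on $F$ is a sum of local systems $\cL_\psi$ of rank one,
indexed by the characters $\psi$ of $\Lambda$. Let $\psi_u$, for $u\in I$, be the component of $\psi$ at $u$, seen as a
character of $A$. We set $\psi_u:=1$ if $u\in O$ is not special. Put
$$Q:=\{u\in I\mid\psi_u\neq 1\}.$$
All marked points lie in $R_0$. So each element of $Q$ is either a special point or the index of a tail which
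contains one. Hence $|Q|\leq j$.

Replacing the discs by their centres gives a homotopy equivalence $F\ra F_I$. On fibres, it is an open embedding
and a homotopy equivalence. By Poincar\'e duality, it induces isomorphisms on their compactly supported cohomology.
We may thus regard $\cL_\psi$ as a local system on $F_I$, and identify $H_c(F/\cD,\cL_\psi)$ with $H_c(F_I/F_H,\cL_\psi)$.

It remains to compute the monodromy of $\cL_\psi$. A loop around $z_u=z_v$ acts on the surface as
$(\tau_c\tau_u^{-1}\tau_v^{-1})^{\pm1}$. Here $\tau_u$ and $\tau_v$ are the twists about small circles around $u$ and $v$,
the circle $c$ encloses $u$ and $v$ only, and the sign depends only on conventions. The pull-back of an $A$-cover
under the twist about a circle of monodromy $a$ in $\Sigma_d$ is isomorphic to the cover itself. Under this
isomorphism, the gluings and lifts outside the circle are unchanged, and those inside are translated by $\pm a$. The
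circle $c$ has monodromy $a_u+a_v$. So the loop translates the gluing or lift at $u$ by $\pm a_v$ and the one at $v$ by
$\pm a_u$, and it fixes the others. After replacing $\psi$ by its inverse if necessary, the monodromy of $\cL_\psi$ around
$z_u=z_v$ is:
$$\psi_u(a_v)\,\psi_v(a_u).$$
This equals $1$ if $u,v\notin Q$, and $\psi_v(a_u)$ if $u\notin Q$ and $v\in Q$. Therefore $\cL_\psi=L\otimes U$, where $U$ is a
local system of rank one on $F_Q$. This proves the first assertion.

For $A=\Z/2$, the monodromies of $U$ are $\pm1$. If $u\in Q\ssm H$, then $\psi_u$ is a non-trivial character of
$A/\langle a_u\rangle$, so that $a_u=0$. Hence $U$ is trivial when $Q\cap H=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]In case (i), take $N=g$ if $n\geq 1$ and $N=g-1$ if $n=0$. Then
(\ref{three}) holds, except possibly for $n=0$ and $m=1$. In that case, the automorphisms of a cover permute
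transitively the lifts of the only special point, so that $\cX_{k,1}=\cX_{k+1,0}$. We may then use (\ref{three}) with $m=0$,
and this holds because $N\geq 2|A|\geq|A|+2$. In case (ii), take $N=4$.

By Proposition~\ref{restriction}, together with Corollary~\ref{planar} in case (i) and Proposition~\ref{four} in case
(ii), there is a large subgroup $M$ of $B_H$ which acts unipotently on $H_c^\ast(\cX_{k,j})$ for all $k\geq 0$ and $j\leq m$. By
Lemma~\ref{untwist}, it acts unipotently on the corresponding $V_{k,j}$. By Lemma~\ref{large}, the group $M$ contains a
non-abelian free subgroup. Since the kernel of $\beta$ is central, $\beta$ embeds this subgroup in $\cK_{g,n}$.
\end{proof}

\begin{remark}\label{limits}By Theorem~\ref{main}, the representation $V_{k,m}$ can be faithful only if
$m\geq g/|A|-1$. The proof needs more groups of tails than there are special points, and we make no claim about
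larger values of $m$ beyond case (ii). It also uses that two ordinary branch points have trivial monodromy around
each other. So it does not apply to non-abelian covers, nor to coefficients twisted by a local system with
non-trivial monodromy around the diagonals.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Bigelow}S.~Bigelow. {\it Braid groups are linear.} J. Amer. Math. Soc. {\bf 14} (2001), 471--486.
\bibitem{BB}S.~Bigelow, R.~Budney. {\it The mapping class group of a genus two surface is linear.} Algebr. Geom.
Topol. {\bf 1} (2001), 699--708.
\bibitem{Boggi}M.~Boggi. {\it Fundamental groups of moduli stacks of stable curves of compact type.} Geom. Topol.
{\bf 13} (2009), 247--276.
\bibitem{Brevidelli}T.~Brevidelli. {\it On the kernels of mapping class group representations of dimension at most
$g(g-1)$.} arXiv:2612.01997.
\bibitem{CP}T.~Church, A.~Pixton. {\it Separating twists and the Magnus representation of the Torelli group.} Geom.
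Dedicata {\bf 155} (2011), 177--190.
\bibitem{Deligne}P.~Deligne. {\it Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales.}
Publ. Math. IH\'ES {\bf 35} (1968), 107--126.
\bibitem{DM}R.~Detcherry, J.~Martel. {\it On kernels of homological representations of mapping class groups.}
arXiv:2405.06748.
\bibitem{DH}C.~Dupont, R.~Hain. {\it Mapping class group actions on the cohomology of configuration spaces of
surfaces.} arXiv:2611.05126.
\bibitem{FM}B.~Farb, D.~Margalit. {\it A primer on mapping class groups.} Princeton University Press, 2012.
\bibitem{Ivanov}N.~V.~Ivanov. {\it Subgroups of Teichm\"uller modular groups.} Transl. Math. Monogr. {\bf 115},
Amer. Math. Soc., 1992.
\bibitem{Krammer}D.~Krammer. {\it Braid groups are linear.} Ann. of Math. {\bf 155} (2002), 131--156.
\bibitem{Long}D.~D.~Long. {\it A note on the normal subgroups of mapping class groups.} Math. Proc. Cambridge Philos.
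Soc. {\bf 99} (1986), 79--87.
\bibitem{Margalit}D.~Margalit. {\it Problems, questions, and conjectures about mapping class groups.}
arXiv:1806.08773.
\bibitem{Moriyama}T.~Moriyama. {\it The mapping class group action on the homology of the configuration spaces of
surfaces.} J. Lond. Math. Soc. {\bf 76} (2007), 451--466.
\bibitem{Suzuki}M.~Suzuki. {\it The Magnus representation of the Torelli group ${\cal I}_{g,1}$ is not faithful for
$g\geq 2$.} Proc. Amer. Math. Soc. {\bf 130} (2002), 909--914.
\end{thebibliography}

\end{document}
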